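\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\LRic}{\mathfrak{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{c_1^{\mathrm{AC}}}
\newcommand{\cB}{c_1^{\mathrm{BC}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
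\renewcommand{\bar}{\overline}

\begin{document}

\title[Levi-Civita Ricci-flat metrics]{Levi-Civita Ricci-flat metrics on Hopf manifolds, cone quotients and torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Hopf surface has a Levi-Civita Ricci-flat metric, as conjectured by He, Liu and Yang, and we describe all such metrics on compact complex surfaces. In any dimension, the quotient of a punctured normal isolated singularity by a contraction has such a metric if and only if the singularity is log terminal. This settles the existence problem for all Hopf manifolds and all locally conformally K\"ahler manifolds with potential. We also prove that a compact complex manifold has vanishing first Aeppli-Chern class if and only if its product with the standard Hopf surface has a Levi-Civita Ricci-flat metric, and we determine which Calabi-Eckmann manifolds have one.
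\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n\geq2$. Its Levi-Civita connection induces, by projection, a metric connection on $T^{1,0}X$. The $(1,1)$-part of the trace of the curvature of this connection is the first Levi-Civita Ricci form $\LRic(\omega)$. Liu and Yang \cite{LY1} related it to the Chern Ricci form:
\begin{equation}\label{LY}
\LRic(\omega)=\Ric(\omega)-\frac12\left(\p\p^*\omega+\bp\bp^*\omega\right).
\end{equation}
Thus $\LRic(\omega)$ represents the first Aeppli-Chern class $\cA(X)$, and they asked whether $\cA(X)=0$ implies the existence of a \emph{Levi-Civita Ricci-flat} metric, i.e.\ one with $\LRic(\omega)=0$. Kodaira surfaces and Inoue surfaces show that it does not. In fact, extending \cite{LY2}, He, Liu and Yang proved the following.

\begin{theorem}[{\cite[Theorems 1.2 and 1.6]{HLY}}]\label{old}
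A compact complex surface with a Levi-Civita Ricci-flat metric is a K\"ahler Calabi-Yau surface or a Hopf surface. Such a metric exists on each primary Hopf surface of class $1$.
\end{theorem}

They conjectured that every Hopf surface carries such a metric \cite[Remark 1.5]{HLY}, and the same is expected in \cite{LY2} for all Hopf manifolds. Correa later found examples on suspensions of Sasaki-Einstein manifolds \cite{C1} and on certain torus bundles over flag manifolds \cite{C2}. The analogous problem for the other Gauduchon connections is studied in \cite{WY,BS}.

The arguments of \cite{HLY} give a necessary condition in every dimension (see Proposition \ref{nec}):
\begin{equation}\tag{$*$}\label{star}
\begin{array}{l}
\text{either $X$ is balanced and $\cB(X)=0$,}\\
\text{or $\cA(X)=0$ and $K_X$ is not pseudo-effective.}
\end{array}
\end{equation}
This paper examines when \eqref{star} is sufficient. Our first result confirms the conjecture and completes the classification of surfaces.

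\begin{theorem}\label{surface}
For a compact complex surface $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has a Levi-Civita Ricci-flat metric;
\item $X$ satisfies \eqref{star};
\item $X$ is an Enriques surface, a bi-elliptic surface, a K$3$ surface, a torus, or an arbitrary Hopf surface (primary or secondary, of class $0$ or $1$).
\end{enumerate}
\end{theorem}

All the Levi-Civita Ricci-flat metrics on these surfaces are described in Theorem \ref{all}.

Theorem \ref{surface} has a counterpart in every dimension. Let $V$ be an irreducible normal complex space of dimension $n\geq2$, with a point $o$ such that $V^*=V\setminus\{o\}$ is smooth. A \emph{contraction} is an automorphism of $(V,o)$ whose iterates converge to $o$ uniformly on compact sets. Suppose that a group $\Gamma$ of automorphisms of $(V,o)$ acts freely on $V^*$, and that some contraction generates a subgroup of finite index in $\Gamma$. We call the compact complex manifold $X=V^*/\Gamma$ a \emph{cone quotient}. This class contains
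\begin{enumerate}
\item[(I)] all Hopf manifolds, i.e.\ compact complex manifolds with universal cover $\C^n\setminus\{0\}$ (\cite{Kod} for $n=2$, \cite{Has} in general);
\item[(II)] all compact locally conformally K\"ahler (LCK) manifolds with potential of dimension at least $3$, and in particular all compact non-K\"ahler Vaisman manifolds of these dimensions \cite{OV1,OV4}.
\end{enumerate}

\begin{theorem}\label{cone}
For a cone quotient $X=V^*/\Gamma$, the following are equivalent:
\begin{enumerate}
\item $X$ has a Levi-Civita Ricci-flat metric;
\item $X$ has a Levi-Civita Ricci-flat metric which is LCK;
\item $X$ satisfies \eqref{star};
\item the germ $(V,o)$ is log terminal.
\end{enumerate}
In particular, every Hopf manifold has a Levi-Civita Ricci-flat metric.
\end{theorem}

So existence depends only on the singularity, and not on $\Gamma$. No Sasaki-Einstein metric is needed, and we obtain a sharp form of a result in \cite{C1}, where the inequality $\sum 1/a_j<1+n/\max a_j$ is also assumed.

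\begin{corollary}\label{brieskorn}
A cone quotient of $V=\{z_0^{a_0}+\dots+z_n^{a_n}=0\}\subset\C^{n+1}$, with $n\ge 2$ and $a_j\geq2$, has a Levi-Civita Ricci-flat metric if and only if $\sum_j1/a_j>1$.
\end{corollary}

\begin{remark}
The existence part of Theorem \ref{cone} matches a flat volume form on $V^*$ with a K\"ahler potential of the right automorphy. LCK metrics on Hopf manifolds were constructed in \cite{GO,OV3}, and the freedom to prescribe the automorphy is due to Ornea and Verbitsky \cite{OV2}, following Tsukada in the Vaisman case. We give a direct proof of the case we need. For primary Hopf manifolds, existence can also be deduced by combining \cite{OV2} with the Bott-Chern computations of \cite{IO,BO}, although we have not seen this consequence stated. The converse part concerns arbitrary Hermitian metrics, and $V$ is not assumed to be $\mathbb Q$-Gorenstein. It is related to Istrati's trichotomy for Vaisman manifolds with $c_1=0$ \cite{Is}.
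\end{remark}

Next we return to the question of Liu and Yang. It has a positive answer for \emph{every} compact complex manifold after multiplication by one fixed surface, namely $H=(\C^2\setminus\{0\})/(v\sim 2v)$.

\begin{theorem}\label{stable}
Let $Y$ be a compact complex manifold of positive dimension.
\begin{enumerate}
\item $Y\times H$ has a Levi-Civita Ricci-flat metric if and only if $\cA(Y)=0$.
\item Without any assumption on $Y$, some holomorphic fiber bundle over $Y$ with fiber $H$ has a Levi-Civita Ricci-flat metric.
\end{enumerate}
\end{theorem}

By (2), one cannot expect a short list as in Theorem \ref{surface} when $n\geq3$. One might still hope that \eqref{star} is always sufficient. We disprove this in every dimension $n\geq3$. For $p,q\geq1$ and $\alpha\in\C\setminus\R$, the Calabi-Eckmann manifold $M^{p,q}_\alpha$ is the quotient of $(\C^{p+1}\setminus\{0\})\times(\C^{q+1}\setminus\{0\})$ by the action $(z,w)\mapsto(e^tz,e^{\alpha t}w)$ of $t\in\C$. It is diffeomorphic to $S^{2p+1}\times S^{2q+1}$.

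\begin{theorem}\label{CE}
Every $M^{p,q}_\alpha$ satisfies \eqref{star}. It has a Levi-Civita Ricci-flat metric if and only if
\begin{equation}\label{range}
\Re\alpha>-\frac{p+1}{q+1}\qquad\text{and}\qquad\Re\frac1\alpha>-\frac{q+1}{p+1}.
\end{equation}
\end{theorem}

\begin{remark}
Theorems \ref{stable} and \ref{CE} follow from a criterion for principal torus bundles over a base which need not be K\"ahler (Theorem \ref{torus}). The invariant metrics used there are of the type studied by Grantcharov, Grantcharov and Poon \cite{GGP} for the Bismut connection; see also \cite{Gr,AT,C2} for homogeneous spaces and products of Sasakian manifolds. We add two things: the torsion of the base can be absorbed in the connection, and the resulting numerical condition is necessary even for metrics with no symmetry.
\end{remark}

We do not obtain a criterion for arbitrary manifolds of dimension $n\geq3$. For non-K\"ahler LCK manifolds the first alternative in \eqref{star} is excluded by \cite{PSY,GeO}, and we leave the following open.

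\begin{question}
Is every compact non-K\"ahler LCK manifold which satisfies \eqref{star} a cone quotient?
\end{question}

\section{Preliminaries}

\subsection{Torsion and Ricci forms}
All manifolds are connected. For a smooth volume form $\mu$, we put $\Ric(\mu)=-\sq\p\bp\log\mu$, computed with the density of $\mu$ in holomorphic coordinates, and we call $\mu$ \emph{flat} if $\Ric(\mu)=0$. Thus $\Ric(\omega)=\Ric(\omega^n)$. The torsion $(1,0)$-form $\tau=\Lambda\p\omega$ of a Hermitian metric is characterized by $\p\omega^{n-1}=\tau\wedge\omega^{n-1}$. Since $\bp^*\omega=\sq\tau$, formula \eqref{LY} reads
\begin{equation}\label{basic}
\LRic(\omega)=\Ric(\omega)-\Re(\sq\,\bp\tau).
\end{equation}
The torsion form of $e^f\omega$ is $\tau+(n-1)\p f$. This gives the conformal change formula of \cite[Lemma 3.4]{HLY},
\begin{equation}\label{conf}
\LRic(e^f\omega)=\LRic(\omega)-\sq\p\bp f,
\end{equation}
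and in particular
\begin{equation}\label{kahler}
\LRic(e^f\omega_0)=\Ric(e^f\omega_0^n)\qquad\text{if $\omega_0$ is K\"ahler.}
\end{equation}
Applying $\p$ to \eqref{basic}, we also see that
\begin{equation}\label{closed}
\p\bp\tau=0\qquad\text{if $\LRic(\omega)$ is closed.}
\end{equation}
When $X$ is compact, we use the inner product $(\beta,\beta')=\int_X\sq\beta\wedge\bar{\beta'}\wedge\omega^{n-1}$ on $(1,0)$-forms. By Stokes' theorem,
\begin{equation}\label{stokes}
\int_X\sq\,\bp\beta\wedge\omega^{n-1}=(\beta,\tau).
\end{equation}

\subsection{Chern classes and special metrics}
We omit factors of $2\pi$, so that $\cB(X)$ and $\cA(X)$ are the classes of $\Ric(\omega)$ in Bott-Chern and Aeppli cohomology. The condition $\cA(X)=0$ means that $\Ric(\omega)=\Re(\sq\,\bp\beta)$ for a $(1,0)$-form $\beta$, or equivalently that $\Ric(\omega)$ is the $(1,1)$-part of a real exact $2$-form. The bundle $K_X$ is \emph{pseudo-effective} if $-\Ric(\omega)+\sq\p\bp\varphi$ is a positive current for some $\varphi\in L^1(X)$.

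A metric is balanced if $\tau=0$, and Gauduchon if $\p\bp\omega^{n-1}=0$. On a compact manifold each conformal class contains a Gauduchon metric. For such a metric, the equation $\tr_\omega\sq\p\bp u=h$ is solvable exactly when $\int h\,\omega^n=0$ \cite{Ga}. For $n\geq2$, every strictly positive $(n-1,n-1)$-form equals $\omega^{n-1}$ for a unique metric $\omega$ \cite{Mi}.

\subsection{Contractions and log terminal singularities}
Let $X=V^*/\Gamma$ be a cone quotient. We use the analytic description of log terminal singularities (see \cite[Section 6]{EGZ}): $(V,o)$ is log terminal if and only if, for some $m\geq1$, the bundle $K_{V^*}^{\otimes m}$ has a nowhere vanishing holomorphic section $\sigma$ on a punctured neighborhood of $o$ such that the volume form $|\sigma|^{2/m}$ has finite mass near $o$. By normality, the finiteness does not depend on the choice of $m$ and $\sigma$. Smooth points are log terminal.

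Let $\gamma$ be a contraction generating a subgroup of finite index in $\Gamma$. Passing to a power, we may assume that $\langle\gamma\rangle$ is normal. Then $\gamma$ is central, because its conjugates are contractions and $\gamma^{-1}$ is not. Fix a connected neighborhood $U\Subset V$ of $o$ on which a set of generators of the maximal ideal $\mathfrak m\subset\sO_{V,o}$ is holomorphic and bounded. Passing to a further power, we may assume that $\gamma(\bar U)\subset U$. The sets $\gamma^k(U\setminus\gamma U)$, $k\in\Z$, form a partition of $V^*$. Hence, for a volume form $\mu$ on $V^*$ with $\gamma^*\mu=c\mu$,
\begin{equation}\label{mass}
\mu\text{ has finite mass near }o\iff c<1 .
\end{equation}

The next lemma and the method of its proof are known from \cite{OV1,OV3,OV4}. We include the argument in the form that we need.

\begin{lemma}\label{linear}
$V$ embeds as a closed subvariety of some $\C^N$, not contained in a hyperplane, so that $o=0$ and $\gamma$ is the restriction of a matrix $A\in\mathrm{GL}_N(\C)$ of spectral radius less than $1$. In suitable linear coordinates, $V$ is invariant under an action
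$$t\cdot z=(t^{w_1}z_1,\dots,t^{w_N}z_N),\qquad t\in\C^*,$$
which commutes with $A$. Here the $w_i$ are positive integers with $\gcd(w_1,\dots,w_N)=1$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $U$ vanishing at $o$. By Montel's theorem, $\gamma^*$ is a compact operator on $\mathcal B$. Choose $\varepsilon>0$ smaller than the moduli of the eigenvalues of $\gamma^*$ on $\mathfrak m/\mathfrak m^2$. There is an invariant splitting $\mathcal B=\mathcal B_1\oplus\mathcal B_2$, where $\mathcal B_1$ is finite dimensional, $\gamma^*$ is invertible on $\mathcal B_1$, and $\gamma^*$ has spectral radius less than $\varepsilon$ on $\mathcal B_2$. The continuous equivariant surjection $\mathcal B\to\mathfrak m/\mathfrak m^2$ vanishes on $\mathcal B_2$. So a basis of $\mathcal B_1$ defines a map $j\colon U\to\C^N$ which is an embedding near $o$ and satisfies $j\circ\gamma=Aj$ with $A$ invertible. The eigenvalues of $A$ have modulus less than $1$, since $f\circ\gamma^k\to0$ for all $f\in\mathcal B$.

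Extend $j$ to $V$ by $j=A^{-k}j\circ\gamma^k$, $k\gg0$. This formula shows that $j$ is an injective immersion. It is proper, because $|j|\to\infty$ uniformly on $\gamma^{-k}(\bar U\setminus\gamma U)$ as $k\to\infty$.

Let $G$ be the Zariski closure of $\langle A\rangle$, a commutative group. Let $I$ be the ideal of $V$ in $\sO_{\C^N,0}$ and $\mathfrak n$ the maximal ideal. The group $G$ preserves each $(I+\mathfrak n^k)/\mathfrak n^k$, so it preserves $I$ by Krull's theorem. As it commutes with $A$, it preserves all of $V$. Moreover, $G$ contains the semisimple part $\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ of $A$. Hence it contains every $\operatorname{diag}(t_1,\dots,t_N)$ such that $\prod t_i^{\nu_i}=1$ for all $\nu$ in the lattice
$$L=\Big\{\nu\in\Z^N:\prod\lambda_i^{\nu_i}=1\Big\}.$$
The rational subspace $L^\perp\subset\R^N$ contains the positive vector $(-\log|\lambda_i|)_i$. So it contains a primitive positive integer vector $w$, which gives the action.
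\end{proof}

\section{Obstructions to Levi-Civita Ricci-flat metrics}

The first obstruction is a restatement of \cite[Theorems 3.6 and 3.7]{HLY} in our setting.

\begin{proposition}\label{nec}
If a compact complex manifold $X$ has a Levi-Civita Ricci-flat metric, then it satisfies \eqref{star}. If moreover $K_X$ is pseudo-effective, the metric is conformally balanced.
\end{proposition}

\begin{proof}
Let $\omega$ be a Gauduchon metric in the given conformal class. By \eqref{basic} and \eqref{conf}, $\Ric(\omega)=\Re(\sq\,\bp\tau)+\sq\p\bp f$ for a real function $f$. So $\cA(X)=0$, and \eqref{stokes} gives
$$\int_X\Ric(\omega)\wedge\omega^{n-1}=\|\tau\|^2.$$
If $K_X$ is pseudo-effective, the left side is nonpositive. Then $\tau=0$, and therefore $\cB(X)=0$.
\end{proof}

We now show what \eqref{star} means for a cone quotient. The last step of the proof is the familiar relation between log terminal cones and Fano orbifolds (cf.\ \cite{Kol}).

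\begin{proposition}\label{klt}
If a cone quotient $X=V^*/\Gamma$ satisfies \eqref{star}, then $(V,o)$ is log terminal.
\end{proposition}

\begin{proof}
We use Lemma \ref{linear}. Let $X'=V^*/\langle\gamma\rangle$, a finite unramified cover of $X$. Choose a linear function $f\not\equiv0$ on $V$ with $f\circ\gamma=\lambda f$, $0<|\lambda|<1$. Since $f(o)=0$ and $n\geq2$, it defines a nonzero effective divisor on $X'$. The current $\bp\log|f|^2$ descends to $X'$, so this divisor is exact by the Poincar\'e-Lelong formula. Hence neither $X'$ nor $X$ is balanced. By \eqref{star}, $\cA(X)=0$ and $K_X$ is not pseudo-effective.

\smallskip
\emph{Step 1: a homogeneous flat volume form.} Define $\rho>0$ on $V^*$ by $\sum|z_i|^2\rho^{-w_i}=1$, so that $\rho(t\cdot z)=|t|^2\rho(z)$. The quotient $Z=V^*/\C^*$ is a compact complex orbifold, and we identify forms on $Z$ with their pull-backs. The form $\omega_Z=\sq\p\bp\log\rho$ is a K\"ahler form on $Z$, because the level set $S=\{\rho=1\}$ is the intersection of $V$ with the unit sphere and is strictly pseudoconvex. The volume form
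$$\nu=\sq\,\p\log\rho\wedge\bp\log\rho\wedge\omega_Z^{n-1}$$
is $\C^*$-invariant, and $\Ric(\nu)=\Ric(\omega_Z)$.

Since $\cA(X)=0$, there is a real $1$-form $\vartheta$ on $V^*$ with
$$d\vartheta=\Ric(\omega_Z)+\phi+\bar\phi,$$
where $\phi$ has type $(2,0)$. By averaging we may assume that $\vartheta$ is invariant under $S^1\subset\C^*$. Taking $d$ shows that $\phi$ is closed and holomorphic. Being $S^1$-invariant, it is $\C^*$-invariant. Let $R$ be the real vector field generating the $S^1$-action, and put $b=\vartheta(R)$. Cartan's formula gives
$$db=-\iota_R\phi-\bar{\iota_R\phi}.$$
The $1$-form $\iota_R\phi$ is holomorphic and vanishes along the $\C^*$-orbits. So $b$ is pluriharmonic and constant on the orbits. As $Z$ is compact, $b$ is constant by the maximum principle. Thus $\iota_R\phi=0$, and $\phi$ is a form on $Z$.

The form $\eta=\frac{\sq}{2}(\bp-\p)\log\rho$ satisfies $\eta(R)=1$ and $d\eta=\omega_Z$. Hence $(\vartheta-b\eta)|_S$ descends to $Z=S/S^1$, and $\Ric(\omega_Z)-b\,\omega_Z+\phi+\bar\phi$ is exact on $Z$. The Hodge decomposition and the $\p\bp$-lemma hold on compact K\"ahler orbifolds \cite{Ba1}. They give a smooth real function $h$ on $Z$ with
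\begin{equation}\label{fano}
\Ric(\omega_Z)=b\,\omega_Z+\sq\p\bp h .
\end{equation}
Therefore $\mu=e^h\rho^b\nu$ is a flat volume form on $V^*$, and $t^*\mu=|t|^{2b}\mu$ for $t\in\C^*$.

\smallskip
\emph{Step 2: the sign of $b$.} The function $\log(\gamma^*\mu/\mu)$ is pluriharmonic. It is $\C^*$-invariant because $\gamma$ commutes with the action, so it is constant. Write $\gamma^*\mu=c\mu$. Suppose that $c\geq1$, and choose $s\geq0$ with $c|\lambda|^{2s}=1$. Then $|f|^{2s}\mu$ descends to $X'$, and the logarithms of its local densities are plurisubharmonic. So $K_{X'}$ is pseudo-effective. Pushing the curvature current forward, we find that $K_X$ is pseudo-effective, a contradiction. Hence $c<1$. By \eqref{mass}, $\mu$ has finite mass near $o$, and by homogeneity $b>0$.

\smallskip
\emph{Step 3: a pluricanonical form.} By \eqref{fano}, the orbifold line bundle $K_Z^{-1}$ is positive. The Kodaira vanishing theorem for orbifolds \cite{Ba2} gives $H^1(Z,\sO_Z)=0$, so $b_1(Z)=0$. The Euler class of $S\to Z$ is a nonzero multiple of $[\omega_Z]$, and the real Gysin sequence gives $b_1(S)=0$. As $V^*$ is diffeomorphic to $S\times\R$, the group $H_1(V^*,\Z)$ is finite. The flat Hermitian metric which $\mu$ defines on $K_{V^*}$ therefore has finite holonomy. So some $K_{V^*}^{\otimes m}$ has a parallel holomorphic section $\sigma$ with $|\sigma|^{2/m}=\mu$. By Step 2, $(V,o)$ is log terminal.
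\end{proof}

\section{The proofs of Theorems \ref{surface} and \ref{cone}}

The existence statements come from the following theorem, which is proved in the next section.

\begin{theorem}\label{construct}
Let $X=V^*/\Gamma$ be a cone quotient with $(V,o)$ log terminal. There are a homomorphism $\chi\colon\Gamma\to\R_{>0}$, a flat volume form $\mu$ and a smooth strictly plurisubharmonic function $\psi$ on $V^*$ such that
\begin{equation}\label{weights}
g^*\mu=\chi(g)\mu,\qquad g^*\psi=\chi(g)^{\frac1{n-1}}\psi\qquad(g\in\Gamma).
\end{equation}
The form
\begin{equation}\label{metric}
\omega=\frac{\mu}{(\sq\p\bp\psi)^n}\,\sq\p\bp\psi
\end{equation}
descends to an LCK metric on $X$ with $\LRic(\omega)=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{cone}]
The implication (2)$\Rightarrow$(1) is trivial. The implications (1)$\Rightarrow$(3), (3)$\Rightarrow$(4) and (4)$\Rightarrow$(2) are Proposition \ref{nec}, Proposition \ref{klt} and Theorem \ref{construct}. For a Hopf manifold, $V=\C^n$ is smooth.
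\end{proof}

\begin{proof}[Proof of Corollary \ref{brieskorn}]
The residue of $dz_0\wedge\dots\wedge dz_n/\sum z_j^{a_j}$ trivializes $K_{V^*}$. Under $z_j\mapsto t^{1/a_j}z_j$, $t>0$, it is multiplied by $t^{\sum1/a_j-1}$. So it is square integrable near $0$ exactly when this exponent is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Proposition \ref{nec} gives (1)$\Rightarrow$(2). Yau's theorem and Theorem \ref{cone} give (3)$\Rightarrow$(1).

For (2)$\Rightarrow$(3) we follow \cite[Section 5]{HLY}. A balanced surface is K\"ahler, and the K\"ahler surfaces with vanishing real first Chern class are the first four in the list \cite{BHPV}. Suppose instead that $\cA(X)=0$ and $K_X$ is not pseudo-effective. Then $\kappa(X)=-\infty$. Also $X$ is not K\"ahler, since otherwise the $\p\bp$-lemma would give $\cB(X)=0$. So $X$ is of class VII, and $b_2(X)=-c_1^2(X)$. Writing $\Ric(\omega)=(d\vartheta)^{1,1}$, we get $\int_X\Ric(\omega)^2=\int_X\Ric(\omega)\wedge d\vartheta=0$. Thus $b_2(X)=0$, and by Bogomolov's theorem \cite{LYZ,Te} $X$ is a Hopf surface or an Inoue surface. The canonical bundle of an Inoue surface has a metric of semipositive curvature (see \cite[Section 5]{HLY}), so $X$ is a Hopf surface.
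\end{proof}

We can also list the metrics. Let $X$ be a surface as in Theorem \ref{surface}. If $X$ is K\"ahler, put $\widetilde X=X$, let $\Gamma$ and $\chi$ be trivial, and fix a flat volume form $\mu$ on $X$. If $X$ is a Hopf surface, put $\widetilde X=\C^2\setminus\{0\}$ and take $\Gamma$, $\chi$, $\mu$ as in Theorem \ref{construct}.

\begin{theorem}\label{all}
The map $\omega_0\mapsto(\mu/\omega_0^2)\,\omega_0$ is a bijection from the set of K\"ahler forms on $\widetilde X$ with $g^*\omega_0=\chi(g)\omega_0$ for all $g\in\Gamma$ onto the set of Levi-Civita Ricci-flat metrics on $X$.
\end{theorem}

\begin{proof}
The image of such an $\omega_0$ is $\Gamma$-invariant, and it is Levi-Civita Ricci-flat by \eqref{kahler}. The formula defines an involution on all Hermitian metrics of $\widetilde X$, so the map is injective.

Conversely, let $\omega$ be a metric on $X$ with $\LRic(\omega)=0$. By \eqref{closed} and Stokes' theorem, $\int_X\p\tau\wedge\bar{\p\tau}=0$, so $\p\tau=0$. Put $\theta=\tau+\bar\tau$. Then $d\theta$ has type $(1,1)$, and $d\omega=\theta\wedge\omega$ gives $d\theta\wedge\omega=0$. Thus $d\theta$ is anti-self-dual and exact, and so it vanishes. Moreover $\theta=df$ on $\widetilde X$. In the Hopf case this holds because $\widetilde X$ is simply connected, and in the K\"ahler case it follows from Proposition \ref{nec}. So $\omega_0=e^{-f}\omega$ is K\"ahler, and $\mu'=e^f\omega_0^2=e^{-f}\omega^2$ is flat by \eqref{kahler}.

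We claim that the pluriharmonic function $h=\log(\mu'/\mu)$ is constant. This is clear if $\widetilde X$ is compact. In the Hopf case $h$ extends to $\C^2$ by Hartogs' theorem. The function $h\circ\gamma-h$ is constant and vanishes at $0$, so $h=\lim h\circ\gamma^k=h(0)$. After adding a constant to $f$ we have $\mu'=\mu$. Then $\omega=(\mu/\omega_0^2)\omega_0$, and $\omega_0=(\mu/\omega^2)\omega$ has the required automorphy.
\end{proof}

\section{The construction of metrics on cone quotients}

This section contains the proof of Theorem \ref{construct}. We keep the embedding of Lemma \ref{linear}.

\begin{lemma}\label{volume}
If $(V,o)$ is log terminal, there are a flat volume form $\mu$ on $V^*$ and a homomorphism $\chi\colon\Gamma\to\R_{>0}$ with $g^*\mu=\chi(g)\mu$ and $\chi(\gamma)<1$.
\end{lemma}

\begin{proof}
Let $\sigma_0$ trivialize $K_{V^*}^{\otimes m}$ near $o$, and write $\gamma^*\sigma_0=h\sigma_0$. By normality, $h$ and $1/h$ extend holomorphically over $o$. Put $\lambda=h(o)\neq0$. Since $\|A^k\|$ decays geometrically, the product
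$$P=\prod_{k\geq0}\frac{h\circ\gamma^k}{\lambda}$$
converges near $o$ to a holomorphic function without zeros, and $P\circ\gamma=\lambda P/h$. So $\sigma=P\sigma_0$ satisfies $\gamma^*\sigma=\lambda\sigma$. The formula $\sigma=\lambda^{-k}(\gamma^k)^*\sigma$, $k\gg0$, extends it to a nowhere vanishing section on $V^*$.

Let $g\in\Gamma$. As $\gamma$ is central, the holomorphic function $g^*\sigma/\sigma$ descends to the compact manifold $V^*/\langle\gamma\rangle$ and is constant. Hence the flat volume form $\mu=|\sigma|^{2/m}$ transforms by a homomorphism $\chi$. It has finite mass near $o$, so $\chi(\gamma)<1$ by \eqref{mass}.
\end{proof}

The next lemma is a case of the theorem of \cite{OV2} on Lee classes. Our proof borrows the standard construction of smooth norms on the sequence space $c_0$, and it works whether or not $A$ is diagonalizable.

\begin{lemma}\label{potential}
Let $\chi_0\colon\Gamma\to\R_{>0}$ be a homomorphism with $\chi_0(\gamma)<1$. There is a smooth strictly plurisubharmonic function $\psi>0$ on $V^*$ with $g^*\psi=\chi_0(g)\psi$ for all $g\in\Gamma$.
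\end{lemma}

\begin{proof}
Put $c=\chi_0(\gamma)$. Let $\delta<1$ be the spectral radius of $A$, and choose an integer $\ell\geq1$ with $\delta^{2\ell}<c$. On $\C^N\setminus\{0\}$ consider the positive functions
$$u_k(z)=c^{-k}\log\left(1+|A^kz|^{2\ell}\right),\qquad k\in\Z.$$
They are strictly plurisubharmonic, because $x\mapsto\log(1+e^{\ell x})$ has positive first and second derivatives. They satisfy $u_k\circ A=c\,u_{k+1}$. They also tend to $0$ locally uniformly as $|k|\to\infty$. Indeed, $u_k\leq c^{-k}|A^kz|^{2\ell}$ for $k>0$, while $u_k=O(|k|c^{|k|})$ as $k\to-\infty$.

Fix a smooth convex function $\varphi$ on $\R$ which vanishes on $(-\infty,1]$ and is positive on $(1,\infty)$. Define $\psi_0(z)>0$ by
\begin{equation}\label{gauge}
\sum_{k\in\Z}\varphi\left(\frac{u_k(z)}{\psi_0(z)}\right)=1 .
\end{equation}
The sum $\sum_k\varphi(u_k(z)/t)$ is locally finite in $(z,t)$ for $t>0$. As $t$ increases it decreases from $+\infty$ to $0$, with negative derivative wherever it is positive. So $\psi_0$ is well defined and smooth, and uniqueness gives $\psi_0\circ A=c\,\psi_0$.

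Near any point we have $\psi_0=M(u_{-K},\dots,u_K)$ for some $K$, where $M$ is the Minkowski functional of the convex set $\{x\in\R^{2K+1}:\sum\varphi(x_k)\leq1\}$. The function $M$ is convex, and on the positive orthant it is smooth with
$$\frac{\p M}{\p x_k}=\frac{M\,\varphi'(x_k/M)}{\sum_jx_j\,\varphi'(x_j/M)} .$$
These derivatives are nonnegative and do not all vanish. Therefore
$$\sq\p\bp\psi_0\geq\sum_k\frac{\p M}{\p x_k}\,\sq\p\bp u_k>0 .$$
Finally, restrict $\psi_0$ to $V^*$ and put $\psi=\sum_g\chi_0(g)^{-1}\psi_0\circ g$, where $g$ runs over representatives of the finitely many cosets $\langle\gamma\rangle g$. Each term depends only on the coset, so $\psi$ has the required automorphy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construct}]
Take $\mu$ and $\chi$ from Lemma \ref{volume}, and apply Lemma \ref{potential} to $\chi_0=\chi^{1/(n-1)}$. This gives \eqref{weights}. An element $g\in\Gamma$ multiplies the form \eqref{metric} by
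$$\chi(g)^{1-\frac n{n-1}+\frac1{n-1}}=1,$$
so $\omega$ descends to $X$. On $V^*$ it is conformal to the K\"ahler form $\sq\p\bp\psi$, and \eqref{kahler} gives $\LRic(\omega)=\Ric(\mu)=0$.
\end{proof}

\begin{remark}
For the Hopf surface of class $0$ defined by $\gamma(z,w)=(a^mz+\lambda w^m,aw)$, $0<|a|<1$, one can take the embedding $(z,w,w^m)$ and the Euclidean volume form. The metric is then $\sq\p\bp\psi_0/\det((\psi_0)_{i\bar j})$, with $\psi_0$ given by \eqref{gauge} for $c=|a|^{2m+2}$. For class $1$, the metric of \cite[Theorem 1.6]{HLY} is a constant multiple of \eqref{metric} with $\psi=\Phi^2$, in the notation of that paper.
\end{remark}

\section{Levi-Civita Ricci-flat metrics on principal torus bundles}

Let $T$ be a compact complex torus of dimension $r\geq1$, and let $\pi\colon X\to B$ be a holomorphic principal $T$-bundle over a compact complex manifold of dimension $m\geq1$. We identify forms on $B$ with their pull-backs. Let $W_1,\dots,W_r$ be a basis of the holomorphic vector fields generating the action. By a \emph{connection form} we mean a $T$-invariant $(1,0)$-form $\zeta$ on $X$ such that the functions $\zeta(W_a)$ are constant and not all zero. In a local trivialization, $\zeta$ is the sum of a holomorphic $1$-form on $T$ and a form on the base. So $d\zeta$ is a form on $B$, and so is the complex $(1,1)$-form
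$$F_\zeta=\sq\,\bp\zeta.$$
Given a metric $\omega_B$ on $B$, we write $\tau_B$ for its torsion form and $\deg\zeta=\int_BF_\zeta\wedge\omega_B^{m-1}\in\C$.

\begin{theorem}\label{torus}
Suppose that there are a connection form $\zeta$ and a Gauduchon metric $\omega_B$ such that
\begin{equation}\label{crit}
\Re F_\zeta\text{ represents }\cB(B),\qquad\deg\zeta\in\R,\qquad\deg\zeta>\|\tau_B\|^2 .
\end{equation}
Then $X$ has a Levi-Civita Ricci-flat metric. Conversely, if $X$ has a Levi-Civita Ricci-flat metric and $\cA(B)\neq0$, then such $\zeta$ and $\omega_B$ exist.
\end{theorem}

\begin{proof}
Assume \eqref{crit}, and put $\xi^1=\zeta-\tau_B$. By \eqref{stokes}, $\deg\xi^1=\deg\zeta-\|\tau_B\|^2>0$. Using a partition of unity on $B$, choose connection forms $\xi^2,\dots,\xi^r$ such that $\xi^1,\dots,\xi^r$ are linearly independent on the fibers. After subtracting constant multiples of $\xi^1$, we have $\deg\xi^a=0$ for $a\geq2$. Since $\omega_B$ is Gauduchon, we can replace each $\xi^a$ by $\xi^a+\p u^a$, with $u^a\in C^\infty(B,\C)$, so that
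$$\tr_{\omega_B}F_{\xi^1}=v,\qquad\tr_{\omega_B}F_{\xi^a}=0\quad(a\geq2),$$
where $v$ is a positive constant. Consider the metric
$$\omega=\omega_B+\frac1v\sum_a\sq\,\xi^a\wedge\bar{\xi^a}.$$
In a local trivialization its volume form is the product of $\omega_B^m$ and an invariant volume form on $T$, so $\Ric(\omega)=\Ric(\omega_B)$. We have
$$\p\omega=\p\omega_B+\frac1v\sum_a\left(\sq\,\p\xi^a\wedge\bar{\xi^a}+\xi^a\wedge\bar{F_{\xi^a}}\right).$$
The forms $\xi^a$ are orthogonal to the forms from $B$, and $\p\xi^a$ is a $(2,0)$-form on $B$. Hence $\Lambda(\p\xi^a\wedge\bar{\xi^a})=0$, and
$$\tau=\tau_B+\frac1v\sum_a\bar{\tr_{\omega_B}F_{\xi^a}}\;\xi^a=\tau_B+\xi^1=\zeta+\p u^1 .$$
By \eqref{basic},
$$\LRic(\omega)=\Ric(\omega_B)-\Re F_\zeta+\sq\p\bp\Re u^1=\sq\p\bp f$$
for some real function $f$. By \eqref{conf}, $e^f\omega$ is Levi-Civita Ricci-flat.

For the converse, let $\omega$ be a Gauduchon metric conformal to a Levi-Civita Ricci-flat metric, and let $\tau$ be its torsion form. The fiber integral $\pi_*\omega^{n-1}$, where $n=m+r$, is strictly positive and $\p\bp$-closed. So it equals $\omega_B^{m-1}$ for a Gauduchon metric $\omega_B$. (If $m=1$ it is a constant; we rescale $\omega$ to make it $1$ and take any $\omega_B$.) By \eqref{basic} and \eqref{conf}, there is a real function $f$ on $X$ with
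\begin{equation}\label{onX}
\Re(\sq\,\bp\tau)=\Ric(\omega_B)+\sq\p\bp f .
\end{equation}
By \eqref{closed}, the form $F=\sq\,\bp\tau$ is closed.

Let $\zeta$ be the average of $\tau$ over $T$, so that $\p\bp\zeta=0$. On invariant forms, contraction with $W_a$ anticommutes with $\p$ and with $\bp$. Hence $\p\bp(\zeta(W_a))=0$, and $\zeta(W_a)$ is constant. Averaging \eqref{onX} shows that $\Re(\sq\,\bp\zeta)$ represents $\cB(B)$. If all the constants vanished, $\zeta$ would be a form on $B$ and we would have $\cA(B)=0$. So $\zeta$ is a connection form.

For every closed $(1,1)$-form $F'$ on $X$, Cartan's formula gives
$$\mathcal L_{W_a}\mathcal L_{\bar W_a}F'=\p\bp\big(F'(W_a,\bar W_a)\big).$$
As $\omega$ is Gauduchon, it follows that $t\mapsto\int_Xt^*F\wedge\omega^{n-1}$ is a harmonic function on $T$, hence a constant. Its average is $\deg\zeta$, and its value at the identity is $\|\tau\|^2$ by \eqref{stokes}. Thus $\deg\zeta=\|\tau\|^2\in\R$.

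Finally, by the choice of $\omega_B$, the norm of $\tau_B$ is the same on $X$ and on $B$. Applying \eqref{stokes} on both manifolds, we get
$$(\tau_B,\tau)=\int_X\sq\,\bp\tau_B\wedge\omega^{n-1}=\int_B\sq\,\bp\tau_B\wedge\omega_B^{m-1}=\|\tau_B\|^2 .$$
Therefore $\deg\zeta-\|\tau_B\|^2=\|\tau-\tau_B\|^2$. This is positive, because the average of $\tau$ is not a form on $B$.
\end{proof}

\section{The proofs of Theorems \ref{stable} and \ref{CE}}

\begin{proof}[Proof of Theorem \ref{stable}]
If $Y\times H$ has a Levi-Civita Ricci-flat metric, then $\cA(Y\times H)=0$. Restriction to a slice $Y\times\{\mathrm{pt}\}$ gives $\cA(Y)=0$.

Now let $E\to Y$ be a holomorphic vector bundle of rank $2$ with
$$\cA(K_Y^{-1}\otimes\det E)=0,$$
and let $X$ be the quotient of the complement of its zero section by $v\sim2v$. We show that $X$ has a Levi-Civita Ricci-flat metric. The choice $E=\sO_Y\oplus\sO_Y$ then proves (1), and the choice $E=K_Y\oplus\sO_Y$ proves (2).

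The manifold $X$ is a principal bundle with group $\C^*/\langle2\rangle$ over the bundle $B=\PP(E)$ of lines in $E$. Fix a Hermitian metric on $E$. Then $\xi=-\p\log|v|^2$ is a connection form. The real form $\Theta=F_\xi$ is the curvature of $\sO_B(1)$, and it is positive on the fibers of $B\to Y$. Since $K_B^{-1}=\sO_B(2)\otimes K_Y^{-1}\otimes\det E$, there is a $(1,0)$-form $\beta$ on $Y$ such that $2\Theta+\Re(\sq\,\bp\beta)$ represents $\cB(B)$. So for every $s\in\R$ the connection form
$$\zeta=(2+\sq\,s)\,\xi+\beta$$
satisfies the first condition in \eqref{crit}.

Let $k=\dim Y$, let $\omega_Y$ be a Gauduchon metric on $Y$ with torsion form $\tau_Y$, and put
$$\Omega_\lambda=\Theta\wedge\omega_Y^{k-1}+\lambda\,\omega_Y^k .$$
Regard a $(k,k)$-form on $B$ as a Hermitian form on $(1,0)$-covectors. Then $\omega_Y^k$ is semipositive, its kernel consists of the covectors from $Y$, and $\Theta\wedge\omega_Y^{k-1}$ is positive on this kernel. So $\Omega_\lambda$ is strictly positive for large $\lambda$. It is $\p\bp$-closed, and hence $\Omega_\lambda=\omega_B^k$ for a Gauduchon metric $\omega_B$. Since $\tau_Y\wedge\omega_Y^k=0$, we have $\p\Omega_\lambda=\tau_Y\wedge\Omega_\lambda$, that is, $\tau_B=\tau_Y$. For degree reasons, the numbers
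$$\|\tau_B\|^2=\int_B\sq\,\tau_Y\wedge\bar{\tau_Y}\wedge\Omega_\lambda\qquad\text{and}\qquad e=\int_B\sq\,\bp\beta\wedge\Omega_\lambda$$
do not depend on $\lambda$. On the other hand, $d_\lambda=\int_B\Theta\wedge\Omega_\lambda\to+\infty$ as $\lambda\to\infty$. Take $s=-\Im e/d_\lambda$. Then $\deg\zeta=2d_\lambda+\Re e$ is real, and it exceeds $\|\tau_B\|^2$ for large $\lambda$. Theorem \ref{torus} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CE}]
The manifold $X=M^{p,q}_\alpha$ is a principal elliptic bundle over $B=\PP^p\times\PP^q$. Put
$$\omega_1=\sq\p\bp\log|z|^2,\qquad\omega_2=\sq\p\bp\log|w|^2,\qquad P=p+1,\qquad Q=q+1 .$$
The form $P\omega_1+Q\omega_2$ represents $\cB(B)$, so $\cA(B)\neq0$. Its pull-back represents $\cB(X)$ and is semipositive and nonzero. Pairing it with a Gauduchon metric shows that $K_X$ is not pseudo-effective. Since $b_2(X)=0$, we have $\cA(X)=0$. Thus \eqref{star} holds.

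The form $\xi=\alpha\,\p\log|z|^2-\p\log|w|^2$ descends to a connection form on $X$, with $F_\xi=\omega_2-\alpha\omega_1$. Every connection form is $\zeta=c\,\xi+\beta$, with $c\in\C^*$ and $\beta$ a $(1,0)$-form on $B$. If $\Re F_\zeta$ is closed, then $\p\bp\beta=0$, and $\bp\beta$ is $\p\bp$-exact by the $\p\bp$-lemma. So $\beta$ has no effect on \eqref{crit}, and we may take $\beta=0$.

Write $\alpha=x+\sq\,y$. The first condition in \eqref{crit} says that $\Re c=Q$ and $\Re(c\alpha)=-P$, that is, $c=Q+\sq(P+Qx)/y$. For this value,
$$y\Im F_\zeta=A_1\omega_2-A_2\omega_1,\qquad A_1=P+Qx,\qquad A_2=Q|\alpha|^2+Px .$$
Let $d_i=\int_B\omega_i\wedge\omega_B^{p+q-1}>0$. The second condition in \eqref{crit} becomes
\begin{equation}\label{ratio}
A_1d_2=A_2d_1 .
\end{equation}
If $A_1\leq0$, then $x<0$ and $A_2=xA_1+Qy^2>0$, so \eqref{ratio} fails. Hence \eqref{ratio} forces $A_1>0$ and $A_2>0$, which is \eqref{range}.

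Conversely, suppose that $A_1,A_2>0$, and take the K\"ahler metric
$$\omega_B=\frac p{A_1}\,\omega_1+\frac q{A_2}\,\omega_2 .$$
Then $\tr_{\omega_B}\omega_i=A_i$, so \eqref{ratio} holds. Moreover $\tau_B=0$ and $\deg\zeta=Pd_1+Qd_2>0$. Thus \eqref{crit} can be satisfied exactly when \eqref{range} holds, and Theorem \ref{torus} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} Andrada, A.; Tolcachier, A. Harmonic complex structures and special Hermitian metrics on products of Sasakian manifolds. J. Geom. Anal. \textbf{34} (2024).

\bibitem{Ba1} Baily, W. L. The decomposition theorem for V-manifolds. Amer. J. Math. \textbf{78} (1956), 862--888.

\bibitem{Ba2} Baily, W. L. On the imbedding of V-manifolds in projective space. Amer. J. Math. \textbf{79} (1957), 403--430.

\bibitem{BO} Barbaro, G.; Otiman, A. Calabi-Yau locally conformally K\"ahler manifolds. arXiv:2509.18364.

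\bibitem{BHPV} Barth, W.; Hulek, K.; Peters, C.; Van de Ven, A. \emph{Compact complex surfaces}. Second edition. Springer, Berlin, 2004.

\bibitem{BS} Broder, K.; Stanfield, J. On the Gauduchon curvature of Hermitian manifolds. arXiv:2211.05973.

\bibitem{C1} Correa, E. M. Levi-Civita Ricci-flat metrics on non-K\"ahler Calabi-Yau manifolds. arXiv:2204.04824.

\bibitem{C2} Correa, E. M. $t$-Gauduchon Ricci-flat metrics on non-K\"ahler Calabi-Yau manifolds. arXiv:2310.01788.

\bibitem{EGZ} Eyssidieux, P.; Guedj, V.; Zeriahi, A. Singular K\"ahler-Einstein metrics. J. Amer. Math. Soc. \textbf{22} (2009), 607--639.

\bibitem{Ga} Gauduchon, P. La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte. Math. Ann. \textbf{267} (1984), 495--518.

\bibitem{GO} Gauduchon, P.; Ornea, L. Locally conformally K\"ahler metrics on Hopf surfaces. Ann. Inst. Fourier \textbf{48} (1998), 1107--1127.

\bibitem{GeO} Gentili, G.; Otiman, A. On the existence of special Hermitian metrics on lcK manifolds. arXiv:2612.03955.

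\bibitem{GGP} Grantcharov, D.; Grantcharov, G.; Poon, Y. S. Calabi-Yau connections with torsion on toric bundles. J. Differential Geom. \textbf{78} (2008), 13--32.

\bibitem{Gr} Grantcharov, G. Geometry of compact complex homogeneous spaces with vanishing first Chern class. Adv. Math. \textbf{226} (2011), 3136--3159.

\bibitem{Has} Hasegawa, K. Deformations and diffeomorphism types of Hopf manifolds. Illinois J. Math. \textbf{37} (1993), 643--651.

\bibitem{HLY} He, J.; Liu, K.-F.; Yang, X.-K. Levi-Civita Ricci-flat metrics on compact complex manifolds. arXiv:1806.07206.

\bibitem{Is} Istrati, N. Vaisman manifolds with vanishing first Chern class. arXiv:2304.02582.

\bibitem{IO} Istrati, N.; Otiman, A. On some properties of Hopf manifolds. arXiv:2503.19562.

\bibitem{Kod} Kodaira, K. On the structure of compact complex analytic surfaces, II. Amer. J. Math. \textbf{88} (1966), 682--721.

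\bibitem{Kol} Koll\'ar, J. Seifert $G_m$-bundles. arXiv:math/0404386.

\bibitem{LYZ} Li, J.; Yau, S.-T.; Zheng, F. On projectively flat Hermitian manifolds. Comm. Anal. Geom. \textbf{2} (1994), 103--109.

\bibitem{LY1} Liu, K.-F.; Yang, X.-K. Ricci curvatures on Hermitian manifolds. Trans. Amer. Math. Soc. \textbf{369} (2017), 5157--5196.

\bibitem{LY2} Liu, K.-F.; Yang, X.-K. Minimal complex surfaces with Levi-Civita Ricci-flat metrics. arXiv:1706.01219.

\bibitem{Mi} Michelsohn, M. L. On the existence of special metrics in complex geometry. Acta Math. \textbf{149} (1982), 261--295.

\bibitem{OV1} Ornea, L.; Verbitsky, M. Locally conformal K\"ahler manifolds with potential. Math. Ann. \textbf{348} (2010), 25--33.

\bibitem{OV2} Ornea, L.; Verbitsky, M. Lee classes on LCK manifolds with potential. arXiv:2112.03363.

\bibitem{OV3} Ornea, L.; Verbitsky, M. Non-linear Hopf manifolds are locally conformally K\"ahler. arXiv:2202.12398.

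\bibitem{OV4} Ornea, L.; Verbitsky, M. Algebraic cones of LCK manifolds with potential. arXiv:2208.05833.

\bibitem{PSY} Pan, C.; Sheng, L.; You, H. Weight-degree positivity for strict locally conformally K\"ahler manifolds. arXiv:2612.01497.

\bibitem{Te} Teleman, A. Projectively flat surfaces and Bogomolov's theorem on class $\mathrm{VII}_0$ surfaces. Internat. J. Math. \textbf{5} (1994), 253--264.

\bibitem{WY} Wang, J.; Yang, X.-K. Curvatures of real connections on Hermitian manifolds. arXiv:1912.12024.

\end{thebibliography}

\end{document}
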